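# When Is Sieve Two-Stage Least Squares Consistent? A Runge Phenomenon in Nonparametric Instrumental Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the usual sieve two-stage least squares estimator of a nonparametric structural function is inconsistent in standard models of endogeneity, however the sieve dimension $J$ is chosen. This holds for splines with a number of instruments $K$ proportional to $J$, for generic structural functions, and for Gaussian copulas, analytic exponential families, and almost every analytic joint density. In the Engel curve design of Chen, Christensen and Kankanala, their data-driven estimator diverges and the coverage of their uniform confidence band tends to zero. We then show that two-stage least squares, with no penalty, is consistent under completeness once $J$ is large and $K$ is much larger. For the analytic designs the two results meet: consistency requires $K/J\to\infty$ and sets in at $J=(\log n)^{2+o(1)}$. Smoothing this overfitted estimate recovers the minimax sup-norm rates for the function and its derivatives, up to an arbitrarily small power of $\log n$.

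**Keywords:** Nonparametric instrumental variables, sieve estimation, stability condition, many instruments, uniform confidence bands.

## 1 Introduction

Engel curves, demand systems and gravity equations are often identified by a restriction of the form
$$E[Y-h_0(X)\mid W]=0,\tag{1}$$
where $X$ is endogenous and $W$ is an instrument. The simplest estimator of $h_0$ is sieve two-stage least squares (TSLS). It regresses $Y$ on $J$ basis functions of $X$, using $K\ge J$ basis functions of $W$ as instruments. In the received view, $J$ is the regularization parameter. Bias falls with $J$, variance rises with $J$, and $K$ can be any fixed multiple of $J$.

Chen, Christensen and Kankanala (2025, CCK hereafter) give a data-driven choice of $J$ with minimax sup-norm rates, together with uniform confidence bands (UCBs). Their results cover mildly and severely ill-posed models. Like the theory before them, they rest on a *stability condition* that ties the sieve to the unknown distribution of $(X,W)$. We ask what TSLS does when that distribution is a familiar one and no such tie is assumed.

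**Results and Practical Implications.** Our first result is that no choice of $J$ works. With probability approaching one, simultaneously over all dyadic spline sieves with $J\le K\le n^{1-\epsilon}$,
$$\|\hat h_{J,K}-h_0\|_{L^2}\ge c\sqrt{J/K}.$$
So even an oracle that knows $h_0$ cannot tune the estimator while keeping $K/J$ bounded. In these designs the existing theory confines $J$ to $O(\log n)$. Throughout that range the error *grows* faster than every power of $J$.

Our second result is that TSLS works in the opposite regime. The rule $J\asymp n^{1/4}$, $K\asymp n/\log^2n$ is consistent for every Hölder $h_0$ and every complete design with a joint density and regular marginals. It needs no penalty, compactness, stability or source condition. The many-instrument bias of TSLS supplies the regularization.

For the analytic designs we locate the transition between the two regimes at $J=(\log n)^{2+o(1)}$. We also obtain nearly minimax estimators and honest UCBs for $h_0$ and its derivatives.

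**Related Literature and Contributions.** Stability conditions, or close relatives, are used by Blundell, Chen and Kristensen (2007), Chen and Reiss (2011), Horowitz (2011), Chen and Christensen (2018), CCK, and Han, Lane and Sokullu (2026). Our results do not contradict their theorems, but show that the condition excludes leading examples and cannot be dropped. The negative results do not apply to estimators that impose compactness or a penalty (Newey and Powell, 2003; Hall and Horowitz, 2005; Chen and Pouzo, 2012).

In numerical analysis, Natterer (1977) used a similar condition. Seidman (1980) constructed an operator for which noiseless least-squares projection diverges; see Kindermann (2016) for a survey. We treat standard and generic operators, estimated from data, and all tuning parameters at once.

The quadratic relation between equispaced nodes and polynomial degree, which lies behind our threshold, is classical (Wilson, 1970; Platte, Trefethen and Kuijlaars, 2011). So is the bias of TSLS toward least squares (Nagar, 1959; Bekker, 1994). Bishop (1995) observed that noise in regressors acts as a Tikhonov penalty. The resulting risk curve resembles the double descent of Belkin et al. (2019). We know of no earlier proof that this mechanism regularizes (1).

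**Outline.** Section 2 describes the procedures. Section 3 states the main results, Section 4 gives two extensions, and Section 5 concludes. Proofs are in the appendices.

**Notation.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2[0,1]$. For matrices and operators, $\|\cdot\|$ is the operator norm. The Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|_F$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $z=\Phi^{-1}(x)$. Positive constants $c,C$ may change between lines and do not depend on $n$ or on any dimension. "Wpa1" means with probability approaching one.

## 2 Procedures

### 2.1 Review: Sieve TSLS and Its Data-driven Implementation

We observe IID data $(X_i,Y_i,W_i)_{i\le n}$ with $X,W\in[0,1]$. Fix orders $r,r'\ge1$. Let $\Psi_J$ be the splines of order $r$ (degree $r-1$) on $N=2^l$ equal cells, so that $J=N+r-1$. Define the instrument space $B_K$ in the same way, with order $r'$. Except in Theorem 4.2, $J$ and $K$ range over these dyadic grids.

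Let $\psi$ and $b$ be bases of the two spaces. Let $\mathbf\Psi$ be the matrix with rows $\psi(X_i)'$, and let $\mathbf P$ project onto the column space of the matrix with rows $b(W_i)'$. The estimator is
$$\hat h_{J,K}(x)=\psi(x)'H^{-1}\mathbf\Psi'\mathbf P\mathbf Y,\qquad H=\mathbf\Psi'\mathbf P\mathbf\Psi .$$

We need only the following features of CCK's procedure. It sets $K=K(J)\le CJ$. Let $\hat s_J$ be the smallest uncentered sample canonical correlation between $\psi(X)$ and $b(W)$. Then $\hat J_{\max}$ is the first grid value at which
$$J\sqrt{\log J}\,/\hat s_J\le10\sqrt n\tag{2}$$
holds and after which it fails. A Lepski rule selects $\tilde J$ from $[0.1(\log\hat J_{\max})^2,\hat J_{\max}]$.

Their UCB $C_n(x)$ is centered at $\hat h_{\tilde J}=\hat h_{\tilde J,K(\tilde J)}$. In both of its versions the half-width is at most
$$(z^*+\theta^*\log\log\tilde J)\,\hat\sigma_{\tilde J}(x)+\tilde J^{-\underline p}\log\log\tilde J,\tag{3}$$
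where $\underline p>0$ and $\hat\sigma_J$ is the heteroskedasticity-robust standard error. The numbers $z^*$ and $\theta^*$ are Gaussian multiplier bootstrap quantiles of sup-$t$ statistics for $\hat h_J$ and $\hat h_J-\hat h_{J_2}$, with $J,J_2\le\hat J_{\max}$. Their levels are $1-\alpha$ and $1-\min\{1/2,(\log\hat J_{\max}/\hat J_{\max})^{1/2}\}$.

### 2.2 Problems with a Small Sieve

This subsection is heuristic. With a very smooth first stage, the data mainly reveal low-order moments of $h_0$, and TSLS spends its $J$ parameters matching about $J$ of them.

Take $h_0(x)=x$, and let $g$ be the step function on $J$ equal cells with the same first $J$ moments. Set $g=0$ to the left of $0$ and $g=1$ to the right of $1$. Integration by parts gives
$$\sum_{j=0}^J(\text{jump of }g\text{ at }j/J)\,q(j/J)=\int_0^1q\qquad\text{whenever }\deg q\le J.$$
The jumps are therefore the Newton–Cotes weights. These grow exponentially and are largest in the middle of the interval.

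The cause is that $m$ moments resolve detail of size $m^{-2}$ near an endpoint. Once $m\gg\sqrt J$, they detect the approximation error inside the first cell. A spline can cancel that error only by oscillating violently elsewhere.

### 2.3 A Procedure: Overfit, Then Smooth

Normalize $E[bb']=I$ and put $\kappa(w)=|b(w)|^2/K$. For fixed $g$,
$$E\big|E_n[b\,(Y-g(X))]\big|^2=(1-\tfrac1n)\big|E[b\,(Y-g(X))]\big|^2+\frac Kn\,E[\kappa(W)(Y-g(X))^2].$$
The last term is a Tikhonov penalty of weight $K/n$. The following procedure exploits it.

1. Compute $\hat h=\hat h_{J,K}$ with $J\asymp n^{1/4}$ and $K\asymp n^{3/4}$.
2. Fix $\bar p>1/2$ and $\mathcal K\in C_c^\infty(0,1)$ with $\int\mathcal K=1$ and $\int y^j\mathcal K(y)\,dy=0$ for $1\le j\le\bar p$. For a bandwidth $\Delta\le1/2$, put $\Delta_x=\Delta$ if $x\le1/2$ and $\Delta_x=-\Delta$ otherwise. Estimate the $a$th derivative of $h_0$ by
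$$\tilde h_a(x)=(-\Delta_x)^{-a}\int_0^1\mathcal K^{(a)}(y)\,\hat h(x+\Delta_xy)\,dy .$$

## 3 Theory

### 3.1 Assumptions

Let $U=Y-h_0(X)$ and $V=U-E[U|X,W]$.

**Assumption 1.** (i) $h_0\in L^2$, and $(X,W)$ has a density $f$ on $[0,1]^2$ whose marginals are bounded away from zero and infinity. (ii) $E[U|W]=0$ and $E[U^4|W]\le C$. (iii) $E[V^2|X,W]\ge c$ and $E[V^4|X,W]\le C$.

Define the bounded operator $Au(w)=\int u(x)f(x,w)\,dx$. The design is *complete* if $A$ is injective.

**Assumption 2.** One of the following holds.

(G) $f$ is a Gaussian copula density with correlation $0<|\rho|<1$.

(A) $f$ is real analytic on the closed square, and for all $m\ge2$ and $u\in L^2$,
$$\|P_mu\|\le m^{Cm}\|Au\|+e^{-m}\|u\|.\tag{4}$$

In case (A), $P_m$ is the orthogonal projection onto polynomials in $x$ of degree at most $m$. In case (G), we let $P_m$ project onto polynomials in $z$ of degree at most $m$. Then (4) holds automatically, because the Hermite polynomials are eigenfunctions of $A$ with eigenvalues $\rho^j$.

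Inequality (4) is a quantitative form of completeness. It holds for analytic exponential families, which are of the type considered by Newey and Powell (2003). It also holds generically, in the spirit of Andrews (2017). To state this, let $L_j$ be the orthonormal Legendre polynomials on $[0,1]$. Every analytic density can be written $f=\sum_{j,k\ge0}f_{jk}R^{-j-k}L_j(x)L_k(w)$ with $R>1$ and bounded $f_{jk}$.

**Lemma 3.1.** *Assumption 2(A) holds in the following cases.*

*(i) $f(x,w)=\alpha(x)\gamma(w)e^{t(x)\nu(w)}$, where $\alpha,\gamma,t,\nu$ are analytic on $[0,1]$, $\alpha,\gamma,t'>0$, and $\nu$ is not constant.*

*(ii) Almost surely, for the density $f+\varepsilon\sum_{j,k\ge1}\xi_{jk}R^{-j-k}L_j(x)L_k(w)$. Here $f$ is any positive analytic density, $\varepsilon>0$ is small enough, and the $\xi_{jk}$ are IID uniform on $[-1,1]$.*

The last assumption says that $h_0$ is not essentially a low-degree polynomial near zero. Write $\chi_N(x)=\chi(Nx)$.

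**Assumption 3.** There are $s<\infty$ and $\chi\in C_c^\infty(0,1)$, orthogonal to all polynomials of degree less than $r$, such that $|\langle h_0,\chi_N\rangle|\ge N^{-s}$ for all large dyadic $N$.

To check it, take $\chi=\zeta^{(r)}$ for a bump function $\zeta\ge0$ and integrate by parts. The assumption then holds whenever $h_0^{(r)}$ is continuous on some $(0,\delta)$ and $|h_0^{(r)}(x)|$ is bounded below there by a power of $x$. This covers every function analytic on $[0,1]$ other than the polynomials of degree less than $r$. It also covers non-integer powers of $x$, and $\Phi^{-1}$.

The assumption is also generic. For any $h\in L^2$, the set of $\tau$ with $|\langle h+\tau x^r,\chi_N\rangle|<N^{-r-2}$ has length $O(1/N)$. By Borel–Cantelli, $h+\tau x^r$ satisfies Assumption 3 for almost every $\tau$.

### 3.2 Main Results: Inconsistency

Fix $\epsilon\in(0,1/2)$. Let $\mathcal I_n$ be the set of pairs $J\le K\le n^{1-\epsilon}$ for which $H$ is invertible.

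**Theorem 3.1.** *Let Assumptions 1–3 hold and let $q>0$. There is $c>0$ such that, wpa1, simultaneously for all $(J,K)\in\mathcal I_n$:*

*(i) $\|\hat h_{J,K}-h_0\|\ge c\sqrt{J/K}$;*

*(ii) $\|\hat h_{J,K}-h_0\|\ge cJ^q$ if $J\le(\log n)^{2-\epsilon}$.*

*Hence every rule, data-driven or not, that selects a pair in $\mathcal I_n$ with $K/J$ bounded is inconsistent in $L^2$ and in sup-norm.*

**Corollary 3.1.** *Let Assumptions 1–3 hold with $h_0$ bounded. Suppose $E[b\psi']$ has rank $J$ at each pair $(J,K(J))$, which is automatic in case (G). Then CCK's estimator and UCB satisfy*
$$\|\hat h_{\tilde J}-h_0\|\to_p\infty,\qquad P\big(h_0(x)\in C_n(x)\text{ for all }x\big)\to0 .$$
*If $r\ge2$ and $h_0\in C^1[0,1]$, then also $\|\hat h_{\tilde J}'-h_0'\|\to_p\infty$.*

**Remark 3.1.** CCK's Engel curve simulation has a Gaussian copula with $\rho=0.52$, the function $h_0(x)=\Phi(5x-2.5)$, and Gaussian $V$. Corollary 3.1 therefore applies to it. Their simulations show good coverage for $n\le10^4$. Our result is asymptotic and does not say at what sample size the failure becomes visible.

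**Remark 3.2.** The stability condition itself fails much more widely. In this remark, norms and projections are taken under the laws of $X$ and $W$. Let $Th=E[h(X)|W]$ and $\tau_J=\sup_{g\in\Psi_J}\|g\|/\|Tg\|$, and let $\Pi_J$ project onto $\Psi_J$. CCK's Assumption 3(ii) places $h_0$ in the linear space
$$\mathcal V=\{h:\sup_J\tau_J\|T(h-\Pi_Jh)\|<\infty\}.$$
Suppose some $\phi=E[\beta(W)|X=\cdot]$, with $\beta\in L^2$, has a continuous nonzero $r$th derivative on an interval. Then
$$cJ^{-2r}\le\|\phi-\Pi_J\phi\|^2=E[\beta\,T(\phi-\Pi_J\phi)]\le\|\beta\|\,\|T(\phi-\Pi_J\phi)\| .$$
In any severely ill-posed model this gives $\phi\notin\mathcal V$. The condition then holds at no more than one point of each line $h+\mathbb R\phi$.

### 3.3 Main Results: Consistency with Many Instruments

The next theorem uses neither Assumption 2 nor Assumption 3.

**Theorem 3.2.** *Let Assumption 1(i)(ii) hold and let $A$ be injective. Let $J,K$ be deterministic sequences with $J^3/n\to0$, $K=O(n/\log^2n)$ and $J^2/K\to0$. If $f$ is bounded, the last condition may be weakened to $J/K\to0$. Suppose there are $g_n\in\Psi_J$ with*
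$$\|g_n-h_0\|\to0,\qquad\|A(g_n-h_0)\|^2=o(K/n).\tag{5}$$
*Then $H$ is invertible wpa1 and $\|\hat h_{J,K}-h_0\|\to_p0$.*

For $J\asymp n^{1/4}$ and $K\asymp n/\log^2n$, condition (5) holds for every $h_0$ with a positive Hölder exponent. In analytic designs, Theorems 3.1 and 3.2 nearly characterize consistency.

**Corollary 3.2.** *Let Assumptions 1, 2(A) and 3 hold. Let $J\le K\le n^{1-\epsilon}$ be deterministic with $J^3/n\to0$.*

*(i) If $K/J\to\infty$ and $J/(\log n)^2\to\infty$, then $\hat h_{J,K}$ is consistent in $L^2$.*

*(ii) If $\hat h_{J,K}$ is consistent in $L^2$, then $K/J\to\infty$ and $J\ge(\log n)^{2-o(1)}$.*

**Remark 3.3.** Only $O(\log n)$ singular values of $A$ exceed $n^{-1/2}$ in these designs. So TSLS is consistent only when the instruments are uninformative about almost all directions in the sieve.

### 3.4 Main Results: Sup-norm Rates and UCBs

Let $\mathcal P^p$ be the set of distributions with design $f$, with $h_0$ in the Hölder ball of smoothness $p$ and radius $M$, and satisfying Assumption 1(ii) with a given constant. Put $\varsigma=2$ in case (G) and $\varsigma=1$ in case (A).

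**Theorem 3.3.** *Let Assumptions 1(i) and 2 hold. Fix $\eta\in(0,1)$ and take $\Delta=(\log n)^{-(1-\eta)/\varsigma}$. For every $p\in(1/2,\bar p]$ and every integer $0\le a<p$:*

*(i) $\displaystyle\inf_{P\in\mathcal P^p}P\big(\|\tilde h_a-h_0^{(a)}\|_\infty\le2M\|\mathcal K\|_{L^1}\Delta^{p-a}\big)\to1$;*

*(ii) there is $c>0$ such that every estimator $\check h$ satisfies*
$$\liminf_n\sup_{P\in\mathcal P^p}P\big(\|\check h-h_0^{(a)}\|_\infty\ge c(\log n)^{-(p-a)/\varsigma}\big)\ge1/2 .$$

The estimator does not use $p$ or $M$, and its rate exponent is $1-\eta$ times that of the lower bound. Part (i) is also an explicit honest UCB when $p$ and $M$ are given. We do not claim that this band is adaptive.

## 4 Extensions

For the Gaussian copula, the failure is neither confined to the boundary nor special to splines.

**Interior Points.** Let $Q_{J,K}h$ be the probability limit of $\hat h_{J,K}$ when $J,K$ are fixed and $h_0=h$.

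**Theorem 4.1.** *In case (G), fix $x_0\in(0,1)$, an integer $p\ge1$, and $q>0$. For all large $J$ and all $K\ge J$,*
$$\sup_{\|h\|_{C^p}\le1}|Q_{J,K}h(x_0)-h(x_0)|\ge J^q .$$

**Polynomial and Cosine Sieves.** Call $h_0$ *rough* if Assumption 3 holds for every $r$ with the same $s$. An example is a smooth function plus a positive non-integer power of $x$.

**Theorem 4.2.** *Let Assumptions 1 and 2(G) hold and let $h_0$ be rough. Let each of $\Psi_J$ and $B_K$ be spanned by the first $J$, respectively $K$, terms of $(x^j)_{j\ge0}$ or of $(\cos\pi jx)_{j\ge0}$. For all $q,L>0$ there is $c>0$ such that, wpa1, $\|\hat h_{J,K}-h_0\|\ge cJ^q$ for all integers $J\le K\le(\log n)^L$ with $H$ invertible.*

## 5 Conclusion

In the standard smooth models of endogeneity, the sieve dimension does not regularize spline TSLS, while a large number of instruments does. We have treated scalar $X$ and $W$. Wavelet sieves, the exact threshold for the Gaussian copula, and the finite-sample size of these effects remain open.

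## Appendix A: Basis Functions and Notation

The estimator does not depend on the choice of bases. Take $\psi$ orthonormal in $L^2[0,1]$ and $E[bb']=I$.

On a cell of length $1/N$, a polynomial of fixed degree is bounded by $C\sqrt N$ times its norm. At each point, some instrument B-spline is at least $1/r'$, and it has squared norm $O(1/K)$. Hence
$$|\psi(x)|^2\le CJ,\qquad cK\le|b(w)|^2\le CK.\tag{6}$$

Let $\Pi_J$ and $\Pi_K$ be the orthogonal projections of $L^2[0,1]$ onto $\Psi_J$ and $B_K$. Put
$$S=E[b\psi'],\quad\hat S=E_n[b\psi'],\quad\Xi=\hat S-S,\quad Z_i=b(W_i)\psi(X_i)'-S,\quad\hat G=E_n[bb'] .$$
Then $H=n\hat S'\hat G^{-1}\hat S$. Let $\hat\mu(g)=E_n[b\,(Y-g(X))]$, with expectation $\mu(g)=\int b\,A(h_0-g)$. Since the density of $W$ is bounded above and below,
$$|\mu(g)|\asymp\|\Pi_KA(g-h_0)\|.\tag{7}$$

The matrix Bernstein inequality (Tropp, 2012) and (6) give $P(\|\hat G-I\|>t)\le2Ke^{-cnt^2/K}$ for $t\le1$. So $\|\hat G-I\|=o_p(1)$ uniformly over $K=O(n/\log^2n)$. In the same way, the eigenvalues of $E_n[\psi\psi']$ are bounded above and below wpa1. TSLS minimizes $|\hat G^{-1/2}\hat\mu(g)|$. Therefore, uniformly over such $J\le K$,
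$$|\hat\mu(\hat h_{J,K})|\le(1+o_p(1))\min_{g\in\Psi_J}|\hat\mu(g)|.\tag{8}$$

We use standard facts from approximation theory (DeVore and Lorentz, 1993). In particular, Bernstein's theorem says that a function holomorphic and bounded by $1$ in a fixed neighborhood of an interval is within $Ce^{-cm}$ of a polynomial of degree $m$. This theorem in case (A), and the Hermite expansion in case (G), give
$$\|A(I-P_m)\|\le Ce^{-cm}.\tag{9}$$

We also use three facts on total positivity (Karlin, 1968).

- A spline has no more sign changes than its B-spline coefficients.
- B-spline collocation determinants at ordered points are nonnegative.
- $\det[e^{z_iy_l}]>0$ at ordered points.

By the basic composition formula, in case (G), any distinct B-splines $\beta_1,\dots,\beta_k$ then satisfy
$$\det[A\beta_l(x_i)]\text{ is nonzero and of constant sign on }0<x_1<\dots<x_k<1.\tag{10}$$
A second application of the formula shows that $S$ has rank $J$ in case (G).

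## Appendix B: Technical Results and Proofs

### B.1 Technical Results

**Lemma B.1.** *Under Assumption 2:*

*(i) $\|Au\|\le m^{Cm}\|\Pi_KAu\|+e^{-m}\|u\|$ for all $u\in L^2$ and $2\le m\le cK$.*

*(ii) For all $h\in L^2$ and $2\le m\le cJ$, there is $g\in\Psi_J$ with $\|g\|\le m^{Cm}\|h\|$ and $\|A(g-h)\|\le e^{-m}\|h\|$.*

**Proof.** (i) Let $\|u\|=1$, $F=Au$ and $\delta=\|\Pi_KF\|$.

Consider an interval of length $\ell\ge C/K$, and let $\beta$ be the sum of the B-splines supported in it. Then $0\le\beta\le1$, $\int\beta\ge\ell/2$ and $|\int\beta F|\le\sqrt\ell\,\delta$. So the interval contains a point where $|F|\le2\delta/\sqrt\ell$.

Now cut a fixed interval $I$ into $2d$ equal parts, with $d\le cK$, and use every other part. This gives $d$ nodes, separated by at least $|I|/(2d)$, at which $|F|\le C\sqrt d\,\delta$.

Suppose $d$ nodes $t_i$ lie in an interval of length $\ell$ and are separated by at least $\sigma$. Lagrange interpolation gives, on that interval,
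$$|F|\le d(\ell/\sigma)^{d-1}\max_i|F(t_i)|+\ell^d\sup|F^{(d)}|/d!\,.\tag{11}$$

*Case (A).* Here $\sup|F^{(d)}|/d!\le C_1^d$. Partition $[0,1]$ into finitely many intervals of length at most $1/(eC_1)$ and apply (11) on each. This gives $\|F\|\le d^{Cd}\delta+e^{-d}$.

*Case (G).* The function $\tilde F(z)=F(\Phi(z))$ is the integral of $u\circ\Phi$ against the $N(\rho z,1-\rho^2)$ density. It is entire, and Cauchy–Schwarz gives
$$|\tilde F(\zeta)|\le Ce^{C|\zeta|^2}\quad(\zeta\in\mathbb C),\qquad\tilde F(z)^2\le Ce^{\rho^2z^2/(1+\rho^2)}\quad(z\in\mathbb R).\tag{12}$$
Cauchy's estimate with radius $\sqrt d$ yields $|\tilde F^{(d)}(z)|/d!\le(C_1/\sqrt d)^d$ for $|z|\le\sqrt d$, with $C_1\ge1$.

Put $c_1=1/(2eC_1)$. On $|z|\le c_1\sqrt d$, the remainder in (11) for $\tilde F$ is at most $e^{-d}$. Outside this interval, $\int\tilde F^2\varphi\le Ce^{-cd}$ by (12), because $\rho^2/(1+\rho^2)<1/2$. Hence, for any $d$ nodes $z_i\in[-c_1\sqrt d,c_1\sqrt d]$ separated by at least $d^{-3}$,
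$$\|F\|\le d^{4d}\max_i|\tilde F(z_i)|+Ce^{-cd}.\tag{13}$$
For large $d$, the nodes obtained from $I=[\Phi(-1),\Phi(1)]$ qualify.

In both cases, (i) follows by taking $d$ to be a large fixed multiple of $m$.

(ii) The same proof applies to the adjoint $A^*$ and the space $\Psi_J$. So for every $\beta\in L^2$,
$$\langle Ah,\beta\rangle\le\|h\|\big(m^{Cm}\|\Pi_JA^*\beta\|+e^{-m}\|\beta\|\big).$$
The right side is the support function of the closed convex set
$$\{Ag+v:\ g\in\Psi_J,\ \|g\|\le m^{Cm}\|h\|,\ \|v\|\le e^{-m}\|h\|\}.$$
This set therefore contains $Ah$. ∎

**Lemma B.2.** *Let $\gamma,\chi\in C_c^\infty(0,1)$, $m\ge2j$ and $N\ge2$. Then $\|\gamma-P_m\gamma\|\le C_jm^{-2j/\varsigma}\|\gamma\|_{C^{2j}}$. Moreover, $\|\chi_N-P_m\chi_N\|$ is at most $C_{j,\chi}(N/m^2)^j$ in case (A) and at most $C_{j,\chi}(m^{-1}\log N)^j$ in case (G).*

**Proof.** In case (A), the operator $\mathcal L=-\partial_xx(1-x)\partial_x$ has eigenfunctions $L_k$ with eigenvalues $k(k+1)$. So $\|\gamma-P_m\gamma\|\le m^{-2j}\|\mathcal L^j\gamma\|$. In the variable $y=Nx$ we have $\mathcal L=-N\partial_yy(1-y/N)\partial_y$. Thus $\|\mathcal L^j\chi_N\|\le CN^j$.

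In case (G), the Hermite expansion gives $\|\gamma-P_m\gamma\|\le C_jm^{-j}\|(\gamma\circ\Phi)^{(2j)}\|_\infty$. All derivatives of $\Phi$ are bounded. On the support of $\chi_N$, Mills' ratio gives $|\Phi^{(i)}(z)|\le C(\log N)^{i/2}/N$. The chain rule yields both claims. ∎

**Lemma B.3.** *Under Assumptions 1(i) and 2, wpa1, $H$ has at least $J/2$ eigenvalues below $CK$ for all $(\log n)^{3/2}\le J\le K\le n^{1-\epsilon}$.*

**Proof.** Let $\Sigma$ be the covariance matrix of $\operatorname{vec}Z_1$. By (6), $\|Z_i\|_F^2\le CJK$. Also $\|\Sigma\|\le CJ$, since $E(b'D\psi)^2\le CJ\|D\|_F^2$ for every matrix $D$. Write
$$n^2\|\Xi\|_F^2=\sum_i\|Z_i\|_F^2+\sum_{i\ne j}\operatorname{tr}(Z_i'Z_j).$$
The second sum has mean zero and variance at most $2n^2\|\Sigma\|\operatorname{tr}\Sigma\le Cn^2J^2K$. So $\|\Xi\|_F^2\le CJK/n$, except with probability $C/K$. Over the dyadic pairs in question, these probabilities sum to $O((\log n)^{-1/2})$.

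On this event, at most $J/4$ singular values of $\Xi$ exceed $C\sqrt{K/n}$. By (9), $S$ is within $Ce^{-cJ}\le n^{-1/2}$ of a matrix of rank at most $J/4$. Hence $|\hat S\theta|\le C\sqrt{K/n}\,|\theta|$ on a subspace of dimension at least $J/2$. The claim follows from $H=n\hat S'\hat G^{-1}\hat S$. ∎

### B.2 Proofs for Sections 3.1 and 3.2

**Proof of Lemma 3.1.** Let $\|u\|=1$.

*Part (i).* Put $F(\zeta)=\int e^{\zeta t}u\alpha\,dx$, so that $Au=\gamma\,F(\nu)$. The range of $\nu$ contains an interval. After absorbing an exponential factor into $\alpha$ and rescaling $t$, we may assume $\|F\|_{L^2[-1,1]}\le C\|Au\|$.

On $[-1,1]$, $F$ is within $C^d/d!$ of its Taylor polynomial of degree $d$. The coefficients of a polynomial of degree $d$ are at most $C^d$ times its $L^2[-1,1]$ norm. Hence
$$\Big|\int t^ku\alpha\Big|\le k!\,C^d\big(\|Au\|+1/d!\big),\qquad k\le d.$$

Let $q$ be a polynomial of degree at most $m$ with $\|q\|=1$. The function $(q/\alpha)\circ t^{-1}$ is holomorphic and bounded by $C^m$ on a fixed neighborhood of $t([0,1])$. By Bernstein's theorem there is a polynomial $Q$ of degree $k\le Cm$ with $\|q-\alpha Q(t)\|\le e^{-m}/2$. Its coefficients have absolute sum at most $C^m$. For $d\ge2\max(k,m)$ we obtain
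$$|\langle u,q\rangle|\le e^{-m}/2+C^dk!\,\|Au\|+C^d/\lceil d/2\rceil!\,.$$
Taking $d$ to be a large fixed multiple of $m$ gives (4).

*Part (ii).* For small $\varepsilon$, the perturbed function is a positive analytic density with the same marginals as $f$. Let $D_d=(f_{jk}+\varepsilon\xi_{jk})_{0\le j,k\le d}$, with $\xi_{jk}=0$ when $jk=0$. Let $\Gamma_d$ be the Schur complement of its entry $f_{00}=1$.

The entries of $\Gamma_d$ are independent, with densities at most $1/(2\varepsilon)$. So the inner product of a row with a fixed unit vector has density at most $\sqrt d/(2\varepsilon)$. Therefore the probability that some row lies within $d^{-3}$ of the span of the others is at most $d^{-3/2}/\varepsilon$.

The quantity $\|\Gamma_d^{-1}\|_F^2$ is the sum of the inverse squares of these distances. By Borel–Cantelli, almost surely $\|\Gamma_d^{-1}\|\le d^{7/2}$ for all large $d$. Block elimination then gives $\|D_d^{-1}\|\le Cd^{9/2}$.

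Let $v=(R^{-j}\langle u,L_j\rangle)_{j\le d}$. The $k$th coordinate of $D_d'v$ is $R^k\langle Au,L_k\rangle+O(R^{-d})$. Thus, for $m\le d$,
$$\|P_mu\|\le R^m|v|\le CR^md^5\big(R^d\|Au\|+R^{-d}\big).$$
Again take $d$ to be a large fixed multiple of $m$. ∎

**Proof of Theorem 3.1.** *Part (ii).* By (6), $E\|\Xi\|_F^2\le CJK/n$ and $E|(E_n-E)[bY]|^2\le CK/n$. There are $O(\log^2n)$ pairs. By Markov's inequality, wpa1, for all pairs with $J\le(\log n)^{2-\epsilon}$ and all $g\in\Psi_J$,
$$|\hat\mu(g)-\mu(g)|\le n^{-\epsilon/4}(1+\|g\|).\tag{14}$$

Every $g\in\Psi_J$ is a polynomial of degree less than $r$ on the first cell. So $\langle g,\chi_{N'}\rangle=0$ for all $N'\ge N$. By Assumption 3, $h_0$ is therefore at positive distance from each $\Psi_J$. It thus suffices to treat $J$ larger than a constant.

Put $u=\hat h_{J,K}-h_0$ and $D=1+\|u\|$. Let $\eta=\epsilon/12$ and $m_i=\lceil J^{1/2+i\eta}\rceil$ for $i=1,2,3$. Then $m_3=o(J)$ and $m_i\log m_i=o(m_{i+1})$. Since $(2-\epsilon)(1/2+3\eta)<1$, we also have $m_3\log m_3=o(\log n)$, uniformly in $J$.

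Take $g$ from Lemma B.1(ii) with $h=h_0$ and $m=m_3$. By (7) and (14),
$$|\hat\mu(g)|\le Ce^{-m_3}+Cn^{-\epsilon/4}m_3^{Cm_3}\le Ce^{-m_3}.$$
By (8), the same bound holds for $|\hat\mu(\hat h_{J,K})|$. Using (14) and (7) again gives
$$\|\Pi_KAu\|\le Ce^{-m_3}D.$$
Lemma B.1(i) with $m=m_2$ now gives $\|Au\|\le2e^{-m_2}D$. Inequality (4) with $m=m_1$ then gives
$$\|P_{m_1}u\|\le2e^{-m_1}D.\tag{15}$$

Since $\langle\hat h_{J,K},\chi_N\rangle=0$, Assumption 3 and Lemma B.2 imply, for every fixed $j$,
$$N^{-s}\le|\langle u,\chi_N\rangle|\le\|\chi_N\|\,\|P_{m_1}u\|+\|\chi_N-P_{m_1}\chi_N\|\,\|u\|\le C_jJ^{-2\eta j}D.$$
Choosing $2\eta j\ge s+q$ proves (ii).

*Part (i).* By part (ii), we may assume $J\ge(\log n)^{3/2}$. Condition on $(X_i,W_i)_{i\le n}$, on the event in Lemma B.3.

Let $O$ contain $d\ge J/2$ orthonormal eigenvectors of $H$ with eigenvalues at most $CK$. Let $\Lambda$ be the diagonal matrix of these eigenvalues. The matrix $Q=\Lambda^{-1/2}O'\mathbf\Psi'\mathbf P$ satisfies $QQ'=I_d$. If $\hat\theta$ and $\theta_0$ are the coefficients of $\hat h_{J,K}$ and $\Pi_Jh_0$, then
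$$CK\|\hat h_{J,K}-h_0\|^2\ge|\Lambda^{1/2}O'(\hat\theta-\theta_0)|^2=|Q\mathbf V+v|^2,$$
where $v$ is fixed under the conditioning.

The $V_i$ are conditionally independent and centered. By Assumption 1(iii), the right side has mean $\bar\mu\ge cd+|v|^2$. Its variance is at most $C(\|Q'Q\|_F^2+|v|^2)\le C\bar\mu$. So it exceeds $cJ$, except with probability $C/J$. These probabilities sum to $O((\log n)^{-1/2})$ over the pairs. ∎

**Proof of Corollary 3.1.** Wpa1, $n\hat s_J^2\asymp\lambda_{\min}(H)$. By the rank condition, (2) holds wpa1 for each fixed $J$. By Lemma B.3, $\hat s_J\le C\sqrt{J/n}$ at the first grid value above $(\log n)^{3/2}$, so (2) fails there.

It follows that $\hat J_{\max}\to_p\infty$, and hence $\tilde J\to_p\infty$. Also, wpa1, $\hat J_{\max}\le(\log n)^{3/2}$ and (2) holds for all $J\le\hat J_{\max}$.

Theorem 3.1(ii) now gives $\|u\|\to_p\infty$ for $u=\hat h_{\tilde J}-h_0$. By (15), $|\int u|=o_p(\|u\|)$. The Poincaré inequality then gives $\|u'\|\to_p\infty$.

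For coverage, we first bound the standard error. We have $\hat\sigma_{\tilde J}^2(x)=\sum_i\omega_i^2(U_i-u(X_i))^2$, where $\omega=\mathbf P\mathbf\Psi H^{-1}\psi(x)$. By (2) and (6),
$$|\omega|^2=\psi(x)'H^{-1}\psi(x)\le C/\tilde J .$$
Since $E\|(E_n-E)[bb'U^2]\|_F^2\le CK^2/n$, we have $\|E_n[bb'U^2]\|\le C$ wpa1 for all relevant $K$. The vector $\omega$ lies in the column space of the instruments, so $\sum_i\omega_i^2U_i^2\le C|\omega|^2$. Therefore
$$\sup_x\hat\sigma_{\tilde J}(x)\le C\tilde J^{-1/2}(1+\|u\|_\infty).$$

Next we bound the critical values. On each cell of the finest partition, each bootstrap process is a polynomial of degree less than $r$ with conditionally Gaussian coefficients. After division by its conditional standard deviation, it is bounded on that cell by the length of a standard normal vector of dimension at most $r$. There are at most $\hat J_{\max}^3$ combinations of cells and processes. A union bound gives
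$$z^*+\theta^*\le C\sqrt{\log\hat J_{\max}}\le C\tilde J^{1/4}.$$

So the half-width (3) is $o_p(1)(1+\|u\|_\infty)$, uniformly in $x$. Since $\|u\|_\infty\to_p\infty$, the band misses $h_0$ wpa1. ∎

### B.3 Proofs for Sections 3.3 and 3.4

**Proof of Theorem 3.2.** Put $\lambda=K/n$ and $\mathcal N(\theta)^2=|S\theta|^2+\lambda|\theta|^2$. Let $\Pi$ be the projection of $\mathbb R^K$ onto the range of $S$. Define
$$v_J=\sup_{g\in\Psi_J,\ \|g\|=1}\|E[g(X)^2|W]\|_\infty\le C\min\{J,\|f\|_\infty\}.$$
The hypotheses give $Jv_J/K\to0$.

*Step 1: wpa1, $|\hat S\theta|\ge c\,\mathcal N(\theta)$ for all $\theta$.* Fix $R\in\{I,I-\Pi\}$ and a unit vector $\theta$. Put $g=\theta'\psi$ and $Z=|R\Xi\theta|$. Then
$$nEZ^2=E[|Rb|^2g^2]-|RS\theta|^2\asymp K,$$
by (6) and because $E[|\Pi b|^2g^2]\le Jv_J=o(K)$.

The variable $Z$ is the supremum of an empirical process with envelope $C\sqrt{JK}$ and variances at most $v_J$. Talagrand's inequality, in its two-sided form (Bousquet, 2002; Klein and Rio, 2005), gives
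$$P\Big(|Z-EZ|>C\sqrt{(v_J+\sqrt{JK}\,EZ)\,t/n}+C\sqrt{JK}\,t/n\Big)\le2e^{-t}.$$
For $t=O(J)$, the squared threshold divided by $\lambda$ is
$$O\big(Jv_J/K+\sqrt{J^3/n}+J^3/n\big)=o(1).$$
Integrating the tail bound also gives $\operatorname{Var}Z=o(\lambda)$. Hence $EZ\asymp\sqrt\lambda$.

Take a union bound over a net of the unit sphere with small fixed mesh, which has $e^{O(J)}$ points. This shows that, wpa1, $\|\Xi\|\le C\sqrt\lambda$ and $|(I-\Pi)\Xi\theta|\ge c\sqrt\lambda|\theta|$ for all $\theta$. Consequently
$$|\hat S\theta|\ge c\sqrt\lambda\,|\theta|,\qquad|S\theta|\le|\hat S\theta|+\|\Xi\||\theta|\le C|\hat S\theta| .$$
This proves the claim, and also that $H$ is invertible.

*Step 2: a basic inequality.* Write $\hat h_{J,K}=g_n+g$ with $g=\theta'\psi$. Put $\hat e=E_n[bU]$ and $\hat d=E_n[b\,(h_0-g_n)(X)]$. Then $E|\hat e|^2\le C\lambda$. By (5),
$$E|\hat d|^2\le C\|A(h_0-g_n)\|^2+C\lambda\|h_0-g_n\|^2=o(\lambda).$$
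Comparing with $g_n$ in (8) gives $|\hat e-\hat S\theta|\le|\hat e|+o_p(\sqrt\lambda)$. Squaring,
$$|\hat S\theta|^2\le2\hat e'S\theta+2\hat e'\Xi\theta+o_p(\lambda).$$

For the first term, $E|\Pi\hat e|^2\le CJ/n$. So $|\hat e'S\theta|\le o_p(\sqrt\lambda)|S\theta|$.

For the second, expand $\Xi'\hat e=n^{-2}\sum_{i,j}Z_i'b(W_j)U_j$. The terms with $i\ne j$ are degenerate, and their total has second moment at most $CJK/n^2=o(\lambda^2)$. The terms with $i=j$ contribute
$$\lambda E_n[\psi\kappa U]-S'\hat e/n=\lambda E[\psi\kappa U]+o_p(\lambda).$$
Now $\theta'E[\psi\kappa U]=\langle e_K,g\rangle$, where
$$e_K(x)=\int\kappa(w)\,E[U|X=x,W=w]\,f(x,w)\,dw .$$
Combining these bounds with Step 1 gives $\mathcal N(\theta)^2\le C\lambda|\langle e_K,g\rangle|+o_p(\lambda)$. That is,
$$\lambda^{-1}\|\Pi_KAg\|^2+\|g\|^2\le C|\langle e_K,g\rangle|+o_p(1).\tag{16}$$

The functions $|e_K|$ are dominated by $C\,E[\,|U|\mid X=\cdot\,]\in L^2$. So (16) implies that, wpa1,
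$$\|g\|\le C,\qquad\|\Pi_KAg\|\le C\sqrt\lambda.\tag{17}$$

*Step 3: compactness.* The functions $\kappa$ are uniformly bounded. So every subsequence has a further subsequence along which $\kappa$ converges weak-$*$ in $L^\infty$. Along it, $e_K$ converges almost everywhere, and hence in $L^2$ by domination. Thus $\{e_K\}$ is relatively compact.

Consider any deterministic sequence of functions satisfying (17). As $K\to\infty$ and $\lambda\to0$, each of its weak limit points lies in the kernel of $A$. The sequence therefore converges weakly to zero. It follows that the supremum of $|\langle e_K,g\rangle|$ over all $g$ satisfying (17) tends to zero. Then (16) gives $\|g\|\to_p0$. ∎

**Proof of Corollary 3.2.** Part (ii) follows from Theorem 3.1 by letting $\epsilon$ decrease to zero. For part (i), $f$ is bounded, so it remains only to verify (5).

Let $q$ be a polynomial of degree at most $m$. The Jackson inequality for splines and the $L^2$ Markov inequality give
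$$\|q-\Pi_Jq\|\le CN^{-1}\|q'\|\le Cm^2N^{-1}\|q\| .$$
Choose $m\asymp\sqrt N$ so that this is at most $\|q\|/2$. Then $P_m\Pi_J$ is invertible on these polynomials, and its inverse has norm at most $2$.

Solve $P_m\Pi_Jq=P_m(h_0-\Pi_Jh_0)$ and put $g_n=\Pi_J(h_0+q)$. Then $\|g_n-h_0\|\le3\|h_0-\Pi_Jh_0\|\to0$ and $P_m(g_n-h_0)=0$. By (9),
$$\|A(g_n-h_0)\|\le Ce^{-c\sqrt J}=o(1/n).\qquad∎$$

**Proof of Theorem 3.3.** *Part (i).* For $g_n=\Pi_Jh_0$ we have $\|g_n-h_0\|^2\le CJ^{-2\min(p,1)}=o(K/n)$. Steps 1 and 2 in the proof of Theorem 3.2 hold uniformly over $\mathcal P^p$. By (17), $u=\hat h-h_0$ satisfies $\|u\|=O_p(1)$ and $\|\Pi_KAu\|=O_p(n^{-1/8})$.

Apply Lemma B.1(i) with degree $\lceil(\log n)^{1-\eta/4}\rceil$. Then apply (4) with $m=\lceil(\log n)^{1-\eta/2}\rceil$. This gives $\|P_mu\|=O_p(e^{-m})$.

Write $\tilde h_a(x)=\langle\gamma_x,\hat h\rangle$. Then $\gamma_x\in C_c^\infty(0,1)$ and $\|\gamma_x\|_{C^j}\le C_j\Delta^{-a-1-j}$. By Lemma B.2, for every $j$,
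$$\sup_x|\langle\gamma_x,u\rangle|=O_p\Big(\Delta^{-a-1}\big[e^{-m}+(\Delta m^{1/\varsigma})^{-2j}\big]\Big).$$
Since $\Delta m^{1/\varsigma}\ge(\log n)^{\eta/(2\varsigma)}$, this is $o_p(\Delta^{p-a})$ for large $j$. Finally, integration by parts and Taylor's theorem give
$$|\langle\gamma_x,h_0\rangle-h_0^{(a)}(x)|\le M\|\mathcal K\|_{L^1}\Delta^{p-a}.$$

*Part (ii).* Fix an integer $L>p+1$ and a small $c_0>0$. Define
$$v(x)=\begin{cases}c_0m^{-p}e^{-Lz^2}\cos mz&\text{in case (G)},\\ c_0m^{-p}\sin^{2L-1}\!\phi\,\cos m\phi,\quad x=(1+\cos\phi)/2,&\text{in case (A)}.\end{cases}$$
The chain rule gives $\|v^{(j)}\|_\infty\asymp c_0m^{j-p}$ for $j\le\lceil p\rceil$. So $v$ lies in the Hölder ball.

In case (G), a Gaussian integral gives $\|Av\|\le Ce^{-cm^2}$. In case (A), $v$ is orthogonal to polynomials of degree less than $m-2L$, so $\|Av\|\le Ce^{-cm}$ by (9). Taking $m=\lceil(C\log n)^{1/\varsigma}\rceil$ makes $n\|Av\|^2\to0$.

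Following Chen and Reiss (2011), let $Y=E[h(X)|W]+\xi$, where $h\in\{0,v\}$ and $\xi$ is independent normal noise with small fixed variance. Both laws belong to $\mathcal P^p$ for large $n$, with $h_0=h$. The Kullback–Leibler divergence between the two samples is $O(n\|Av\|^2)\to0$. Their $a$th derivatives differ by at least $cm^{a-p}$ in sup-norm. Le Cam's two-point bound completes the proof. ∎

### B.4 Proofs for Section 4

**Proof of Theorem 4.1.** Here $A=A^*$.

*Step 1: the smallest singular value of $S$ is at least $\exp(-J^{4/3})$ for large $J$.* The instrument spaces are nested, so we may assume $K\le CJ$. Any unit-norm spline in either space is then at least $1/2$ in absolute value on some interval of length $c/J$, on which $|z|\le C\sqrt{\log J}$.

Let $g\in\Psi_J$ have norm one. It has $k<J$ sign changes. By (10), there is a unit-norm combination $\beta$ of $k+1$ instrument B-splines such that $F=A\beta$ satisfies $Fg\ge0$.

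The spline $\beta$ has at most $k$ sign changes, say at the points $\Phi(y_i)$. Put
$$\pi(z)=\prod_i\frac{z-y_i}{1+|y_i|}.$$
Then $\beta\pi$ has constant sign and $\|\pi\|\le J^{CJ}$. On a set of measure $c/J$, we have $|\beta|\ge1/2$ and each factor of $\pi$ is at least $J^{-3}$ in absolute value. So $|\langle\beta,\pi\rangle|\ge J^{-CJ}$, and hence
$$\|F\|\ge|\rho|^k\|P_k\beta\|\ge J^{-CJ}.$$

Cut the interval on which $|g|\ge1/2$ into $2d$ equal parts, with $d=\lceil J^{5/4}\rceil$. Each part contains a point where $|F|\le CJd\,\langle g,F\rangle$. Applying (13) to every other such point gives
$$J^{-CJ}\le CJd^{4d+1}\langle g,F\rangle+Ce^{-cd}.$$
Thus $\langle g,A\beta\rangle\ge\exp(-J^{4/3})$, as claimed.

*Step 2: the weight function has large derivatives.* We now reuse the letters $\beta$ and $F$. We have $Q_{J,K}h(x_0)=\langle h,F\rangle$, where $F=A\beta$ and $\beta=b'S(S'S)^{-1}\psi(x_0)$. By Step 1, $\|\beta\|\le\exp(2J^{4/3})$. Also $\langle g,F\rangle=g(x_0)$ for all $g\in\Psi_J$.

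Fix an integer $k$. The values of the B-splines at $x_0$ sum to one, and at most $r$ consecutive values are nonzero. So some $k$th difference $g$ of consecutive B-splines has $|g(x_0)|\ge c_k$. This $g$ is $N^{-k}$ times the $k$th derivative of a B-spline of order $r+k$, whose integral is $1/N$. Integrating by parts gives $|F^{(k)}|\ge c_kN^{k+1}$ at some point within $O(1/N)$ of $x_0$.

*Step 3: a smooth function with large bias.* Let $G(z)=F(\Phi(z))e^{-Lz^2}$, with $L$ large depending only on $\rho$ and $p$. By (12) and a shift of contour, its Fourier transform satisfies $|\widehat G(\omega)|\le C\|\beta\|e^{-c\omega^2}$. Step 2 and Fourier inversion give
$$c_kJ^{k+1}\le\int(1+|\omega|)^k|\widehat G(\omega)|\,d\omega\le C_kJ^{3(k+1)/4}\max_{|\omega|\le J^{3/4}}|\widehat G(\omega)|+1 .$$
So $|\widehat G(\omega)|\ge c_kJ^{(k+1)/4}$ for some $|\omega|\le J^{3/4}$.

But $\widehat G(\omega)=\int h_\omega F\,dx$, where $h_\omega(x)=e^{-Lz^2-i\omega z}/\varphi(z)$ has $C^p$ norm at most $CJ^p$. Normalize the real or imaginary part of $h_\omega$, and take $k>4(p+q)$. ∎

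**Proof of Theorem 4.2.** We modify the proof of Theorem 3.1(ii). Now $|\psi|\le CJ$ and $|b|\le CK$. All dimensions are at most $(\log n)^L$, so (8) and (14) follow from second moments and a union bound. Rough functions lie in no $\Psi_J$, so we may take $J$ large.

Lemma B.1 remains true for $m\le J^{1/4}$. In its proof, replace each sum of B-splines by a rescaled copy $\beta$ of $\exp\{-1/(y(1-y))\}$. This function satisfies $\|\beta^{(j)}\|_\infty\le(Cdj^2)^j$. By Jackson's theorem, its distance from either sieve is at most $(C/J)^j\|\beta^{(j)}\|_\infty$ for $j\le J/2$. For $j=\lceil J^{1/3}\rceil$ this is at most $e^{-J^{1/3}}$. The resulting extra error, $d^{Cd}e^{-J^{1/3}}$, is negligible.

Take $m_i=\lceil J^{i\eta}\rceil$ with $3\eta<\min\{1/4,1/L\}$. Then (15) follows as before.

Let $N\in[J^3,2J^3)$ be dyadic, and take $\chi$ from Assumption 3 with $r=k$. Taylor's theorem, with the Markov or Bernstein inequality for the sieve, gives
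$$|\langle\hat h_{J,K},\chi_N\rangle|\le C_kN^{-k}\|\hat h_{J,K}^{(k)}\|_\infty\le C_kJ^{1-k}D .$$
By (15) and Lemma B.2, the same bound holds for $|\langle u,\chi_N\rangle|$. Hence $cJ^{-3s}\le C_kJ^{1-k}D$. Since $k$ is arbitrary, the theorem follows. ∎
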